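\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\lin}{\operatorname{Lin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
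\newcommand{\GU}{\operatorname{GU}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\PSU}{\operatorname{PSU}}

\begin{document}

\title{On the finite groups acting on a smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{{\it Key words}: Automorphisms of hypersurfaces, invariants of
  finite groups, Brauer characters, finite unitary groups, Minkowski
  bound.}

\begin{abstract}
  Let $G\subset\GL_{n+2}(\CC)$ be a finite group of order prime to
  $d-1$, with character $\chi$. We prove that $G$ fixes the equation
  of a smooth hypersurface of degree $d\geq 3$ if and only if
  $\chi(g^{1-d})=\chi(g)$ for all $g\in G$, provided that $d-1$ is a
  prime power, or $G$ is monomial, or $d$ is large with respect to
  $n$. In particular, if $q$ is a prime power, the groups of order
  prime to $q$ of linear automorphisms of smooth complex hypersurfaces
  of dimension $n$ and degree $q+1$ are exactly the subgroups of order
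  prime to $q$ of the finite unitary group $\PGU_{n+2}(q)$. For all
  $n$ and $d$ we prove a Sylow theorem at the primes not dividing
  $d-1$, and we show that the least common multiple of the orders of
  the linear automorphism groups of all smooth hypersurfaces of
  dimension $n$ and degree $d$ is
  $(d-1)^{n+1}\prod_{i=2}^{n+2}\big((d-1)^i-(-1)^i\big)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth hypersurface of dimension $n\geq 2$ and degree
$d\geq 3$ in $\PP^{n+1}=\PP^{n+1}(\CC)$, with $(n,d)\neq(2,4)$. By a
theorem of Matsumura and Monsky \cite{MM}, $\aut(X)$ is a finite
subgroup of $\PGL_{n+2}(\CC)$. Which subgroups occur?
Gonz\'alez-Aguilera and Liendo \cite{GL} answered this for groups of
prime order, and their work was extended to other cyclic and abelian
groups in \cite{GLM,Zheng}. For non-abelian groups there are
classifications for a few pairs $(n,d)$, see \cite{OY,WY,YYZ1,Zhu},
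and the largest order is known for every pair \cite{EL,YYZ2}. The aim
of this paper is an existence criterion that applies to non-abelian
groups in every dimension.

In Section~\ref{sec-criterion} we consider a finite group
$G\subset\GL_{n+2}(\CC)$ with character $\chi$ and
$\gcd(|G|,d-1)=1$. We show that $G$ fixes the equation of a smooth
hypersurface of degree $d$ if and only if
\begin{align}\label{crit}
  \chi(g^{1-d})=\chi(g)\quad\mbox{for all}\quad g\in G\,,
\end{align}
in each of three cases: $d-1$ is a prime power, which covers all
$d\leq 6$; $G$ is monomial; or $d$ exceeds a bound depending only on
$n$. In these cases, if each element of $G$ fixes some smooth form of
degree $d$, then one such form is fixed by all of them. The form is
constructed in a characteristic dividing $d-1$, by means of the
Frobenius map, and then lifted to $\CC$. For each $n$ there remain
finitely many degrees in which \eqref{crit} is necessary, but in which
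we do not prove that it is sufficient for all groups.

In Section~\ref{sec-unitary} we take $d=q+1$, where $q$ is a power of
a prime $p$. We show that a finite group of order prime to $p$ acts
faithfully on some $X$ if and only if it is isomorphic to a subgroup
of $\PGU_{n+2}(q)$. For instance, the groups of odd order acting on
smooth cubics of dimension $n$ are the subgroups of odd order of
$\PGU_{n+2}(2)$. Moreover, every $\aut(X)$ embeds in $\PGU_{n+2}(q)$
modulo a normal $p$-subgroup.

In Section~\ref{sec-sylow} there is no restriction on $d$ or on the
order of the group. We find the largest order of a $p$-group acting on
some $X$, for every prime $p$. The result is the following analogue of
Minkowski's theorem on the finite subgroups of $\GL_n(\ZZ)$:
\begin{align*}
  \operatorname*{lcm}_X\,|\aut(X)|=
  (d-1)^{n+1}\prod_{i=2}^{n+2}\big((d-1)^i-(-1)^i\big)\,.
\end{align*}
A multiple of this number was found by Gorinov \cite{Gor}, and its
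prime factors were determined in \cite{GL}. We also show that, if $p$
does not divide $d-1$, one hypersurface accounts for all the
$p$-groups up to conjugation.

Section~\ref{sec-app} contains applications to simple groups, an
extension to certain groups whose order is not prime to $d-1$, and a
criterion for equivariant maps between projective spaces.

In the body of the paper we work with linear automorphisms, so that
plane curves and quartic surfaces need not be excluded.

\section{Finite groups fixing a smooth form}\label{sec-criterion}

Throughout, $n\geq 1$ and $d\geq 3$ are integers, $N=n+2$, and $V$ is
a complex vector space, of dimension $N$ unless otherwise stated. The
purpose of this section is to prove the criterion \eqref{crit}.

A form $F$ on a vector space over an algebraically closed field is
called \emph{smooth} if its differential $dF_u$ is non-zero at every
$u\neq 0$. For $F\in S^d(V^*)$ this means that $F$ defines a smooth
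hypersurface $X\subset\PP(V)$. The group $\lin(X)\subset\PGL(V)$ of
linear automorphisms of $X$ is then finite, and it equals $\aut(X)$ if
$n\geq 2$ and $(n,d)\neq(2,4)$ \cite{MM}. Writing $\Gamma_F$ for the
group of all $g\in\GL(V)$ with $F\circ g=F$, we have an exact sequence
\begin{align}\label{ext}
  1\longrightarrow\mu_d\longrightarrow\Gamma_F\longrightarrow
  \lin(X)\longrightarrow 1\,,
\end{align}
where $\mu_d$ is the group of scalar $d$-th roots of unity. A subgroup
of $\lin(X)$ has order prime to $d-1$ exactly when its preimage does.
It is therefore enough to study the subgroups of $\GL(V)$ that fix a
smooth form.

The restrictions on such subgroups all come from the next lemma.
Versions of part $(i)$ appear in \cite{GL,OY,GLM}.

\begin{lemma}\label{base}
  Let $F$ be a smooth form of degree $d$ on a complex vector space $V$
  of any finite dimension, and let $H\subset\GL(V)$ be a finite group
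  fixing $F$.
  \begin{enumerate}[$(i)$]
  \item Let $g\in H$ and let $V_\lambda$ denote its eigenspaces. The
    forms $u\mapsto dF_u(w)$, for $w\in V_{\lambda^{1-d}}$, have no
    common zero in $V_\lambda\setminus\{0\}$. In particular,
    $\dim V_\lambda\leq\dim V_{\lambda^{1-d}}$.
  \item The restriction of $F$ to the fixed subspace $V^H$ is smooth.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We have $dF_{gu}(gw)=dF_u(w)$ for all $g\in H$. For
  $u\in V_\lambda$ and $w\in V_\mu$ this gives
  $\lambda^{d-1}\mu\, dF_u(w)=dF_u(w)$, so $dF_u$ vanishes on all the
  eigenspaces other than $V_{\lambda^{1-d}}$. If $u\neq 0$, it cannot
  vanish on that one as well. The inequality follows, since fewer than
  $r$ forms of positive degree in $r$ variables have a non-trivial
  common zero.

  If $u\in V^H$, the linear form $dF_u$ is $H$-invariant. Hence it
  factors through the projection $|H|^{-1}\sum_{g\in H}g$ onto $V^H$,
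  and $(ii)$ follows.
\end{proof}

We need some standard facts on reduction modulo a prime $p$. Let $G$
be a finite group and let $\kappa=\overline{\FF}_p$. Let $\OO$ be the
ring obtained by adjoining the $|G|$-th roots of unity to the ring of
Witt vectors of $\kappa$. It is a complete discrete valuation ring
with residue field $\kappa$, and we fix an embedding
$\OO\subset\CC$. A \emph{lattice} is an $\OO G$-module $L$ that is
free of finite rank over $\OO$, and its \emph{reduction} is
$\overline L=L\otimes\kappa$. An element of $G$ is \emph{$p$-regular}
if its order is prime to $p$. The Brauer character of a
$\kappa G$-module assigns to each $p$-regular element the sum of its
eigenvalues, lifted to roots of unity in $\OO$ of order prime to
$p$. The following can be found in \cite[\S\S 12.3, 15.2, 15.5, 18.1,
18.2]{Se1}.
\begin{enumerate}[(R1)]
\item Every complex representation of $G$ is isomorphic to
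  $L\otimes\CC$ for some lattice $L$. Its character agrees on
  $p$-regular elements with the Brauer character of $\overline L$.
\item Semisimple $\kappa G$-modules with the same Brauer character are
  isomorphic.
\item If $p\nmid|G|$, every $\kappa G$-module is semisimple and is the
  reduction of a lattice.
\end{enumerate}
Thus, if $p\nmid |G|$, a complex representation $U$ has a well defined
reduction $\overline U$.

\begin{lemma}\label{lift}
  Let $L$ be a lattice with a basis that is permuted by a Sylow
  $p$-subgroup $P$ of $G$; this is automatic if $p\nmid|G|$. If $G$
  fixes a smooth form $\overline F$ of degree $d$ on $\overline L$,
  then $G$ fixes a smooth form of degree $d$ on $L\otimes\CC$.
\end{lemma}
\begin{proof}
  The group $P$ permutes the monomials, and the coefficients of
  $\overline F$ are constant on each orbit. So $\overline F$ has a
  $P$-invariant lift $F_0$ with coefficients in $\OO$. The form
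  $$F=\frac{1}{[G:P]}\sum_{gP\in G/P}F_0\circ g^{-1}$$
  is $G$-invariant, has coefficients in $\OO$, and reduces to
  $\overline F$. The resultant of the partial derivatives of $F$
  reduces to the resultant of those of $\overline F$, which is
  non-zero. Hence $F$ is smooth.
\end{proof}

Let $U$ be a complex representation of $G$ with character $\chi$, and
let $m$ be prime to $|G|$. Then $g\mapsto\chi(g^m)$ is the character of
a Galois conjugate $U^{(m)}$ of $U$. Galois conjugation commutes with
direct sums, restriction and induction, and it preserves
multiplicities.

\begin{definition}\label{def-b}
  A \emph{finite map of degree $m$} between two vector spaces of the
  same dimension is a map $h$ given by forms of degree $m$ such that
  $h^{-1}(0)=\{0\}$.

  For a finite group $G\subset\GL(V)$, we let $b(G)$ be the least
  integer $b$ for which there is a decomposition
  $V\simeq\bigoplus_i\Ind_{H_i}^GU_i$ such that the image of each
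  $H_i$ in $\PGL(U_i)$ has order at most $b$.
\end{definition}

The group $G$ is \emph{monomial} when $b(G)=1$. Supersolvable groups,
and in particular groups of prime power order, are monomial
\cite[\S 8.5]{Se1}. Let $J(N)$ be the Jordan constant, that is, the
least integer such that every finite subgroup of $\GL_N(\CC)$ has a
normal abelian subgroup of index at most $J(N)$. One has $J(N)=(N+1)!$
for $N\geq 71$ \cite{Col}. For every $G$,
\begin{align}\label{jordan}
  b(G)\leq J(N)\,.
\end{align}
Indeed, we can choose the $U_i$ to be irreducible and not induced from
a proper subgroup. A normal abelian subgroup of the image of $H_i$ in
$\GL(U_i)$ then consists of scalars \cite[\S 8.1]{Se1}.

\begin{lemma}\label{maps}
  Let $G\subset\GL(V)$ be a finite group of order prime to $p$, and
  let $m\geq 1$ be prime to $|G|$. If $m=1$ or $m\geq b(G)-1$, there is
  a $G$-equivariant finite map
  $\overline V\rightarrow\overline{V^{(m)}}$ of degree $m$.
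\end{lemma}
\begin{proof}
  For $m=1$ take the identity. Assume that $m\geq b(G)-1$. A direct
  sum of equivariant finite maps of degree $m$ is again one.
  Furthermore, if $f$ is an $H$-equivariant finite map and the $g_j$
  represent the cosets in $G/H$, then
  $\sum g_j\otimes u_j\mapsto\sum g_j\otimes f(u_j)$ is a
  $G$-equivariant finite map between the induced modules. So it
  suffices to treat one pair $(H,U)=(H_i,U_i)$ from
  Definition~\ref{def-b}. Put $E=\overline U$ and
  $T=\overline{U^{(m)}}$, and let $M$ be the vector space of
  $H$-equivariant maps $E\rightarrow T$ given by forms of degree $m$.

  For a subgroup $S\subseteq H$ and a character
  $\theta:S\rightarrow\kappa^*$, let $E_\theta\subseteq E$ and
  $T_{\theta^m}\subseteq T$ be the subspaces on which $S$ acts by
  $\theta$ and by $\theta^m$. They have the same dimension $r$, because
  $U$ and $U^{(m)}$ are Galois conjugate. Let
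  $Z_{S,\theta}\subseteq\PP(E_\theta)$ be the open set of points whose
  stabilizer in $H$ is exactly $S$. These finitely many sets cover
  $\PP(E)$.

  Let $[u]\in Z_{S,\theta}$ and $t\in T_{\theta^m}$. The orbit of $[u]$
  has at most $m+1$ points. Hence there is a product $\phi$ of $m$
  linear forms that satisfies $\phi(u)=1$ and vanishes at the other
  points of the orbit. The map
  $$f(x)=\sum_{g\in H}\phi(g^{-1}x)\,gt$$
  belongs to $M$, and
  $f(u)=\sum_{g\in S}\theta(g)^{-m}\theta(g)^mt=|S|\,t$. Since
  $|S|\neq 0$ in $\kappa$, the evaluation map $M\rightarrow T$ at $u$
  has rank at least $r$. Therefore
  $$\dim\big\{(f,[u])\in M\times Z_{S,\theta}\mid f(u)=0\big\}
  \leq(\dim M-r)+(r-1)<\dim M\,,$$
  and a general $f\in M$ vanishes at no point of $\PP(E)$.
\end{proof}

We can now prove the criterion. If $q$ is a power of $p$ and $A$ is a
matrix or a vector over $\kappa$, we write $A^{[q]}$ for the result of
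raising its entries to the $q$-th power.

\begin{theorem}\label{main}
  Let $d\geq 3$ and let $G\subset\GL(V)$ be a finite group with
  character $\chi$ and $\gcd(|G|,d-1)=1$. Assume one of the following:
  \begin{enumerate}[$(i)$]
  \item $d-1$ is a prime power;
  \item $G$ is monomial;
  \item $d>J(N)^2$.
  \end{enumerate}
  Then $G$ fixes a smooth form of degree $d$ if and only if
  $$\chi(g^{1-d})=\chi(g)\quad\mbox{for all}\quad g\in G\,.$$
  The ``only if'' part holds without any of $(i)$--$(iii)$.
\end{theorem}
\begin{proof}
  Assume first that $G$ fixes a smooth form of degree $d$, and let
  $g\in G$. The map $\lambda\mapsto\lambda^{1-d}$ permutes the
  $|G|$-th roots of unity. When we sum the inequalities
  $\dim V_\lambda\leq\dim V_{\lambda^{1-d}}$ of Lemma~\ref{base} over
  these roots, both sides give $N$. So all of them are equalities, and
  $g$ and $g^{1-d}$ have the same eigenvalues with the same
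  multiplicities.

  Conversely, assume that $\chi(g^{1-d})=\chi(g)$ for all $g$. Let $p$
  be the least prime factor of $d-1$; it does not divide $|G|$. We
  write $d-1=qm$ as follows. If $d-1$ is a power of $p$, we put $q=d-1$
  and $m=1$. Otherwise we put $q=p$, so that $m\geq\sqrt{d-1}$. In this
  second case $(ii)$ or $(iii)$ holds, and so $m\geq b(G)$ by
  \eqref{jordan}. In both cases Lemma~\ref{maps} provides an
  equivariant finite map
  $$h=(h_0,\ldots,h_{n+1}):\overline V\longrightarrow\overline{V^{(m)}}$$
  of degree $m$.

  Let $\rho(g)$ and $\tau(g)$ be the matrices of $g$ on $\overline V$
  and on $\overline{V^{(m)}}$. The representation
  $g\mapsto\tau(g)^{[q]}$ has Brauer character
  $$\chi(g^{qm})=\chi(g^{d-1})=\chi(g^{-1})\,,$$
  which is that of the dual of $\overline V$. By (R2) and (R3), there
  is a matrix $A=(a_{ij})\in\GL_N(\kappa)$ such that
  $$\rho(g)^{\mathsf T}A\,\tau(g)^{[q]}=A\quad\mbox{for all}\quad g\in G\,.$$
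  Consider the form
  $$\overline F(x)=x^{\mathsf T}A\,h(x)^{[q]}
  =\sum_{i,j}a_{ij}\,x_i\,h_j(x)^q\,,$$
  of degree $1+qm=d$. It is $G$-invariant, since
  $h(\rho(g)x)^{[q]}=\tau(g)^{[q]}h(x)^{[q]}$. The derivatives of a
  $q$-th power vanish in characteristic $p$, so the gradient of
  $\overline F$ at $x$ is $A\,h(x)^{[q]}$. This is non-zero for
  $x\neq 0$, because $A$ is invertible and $h$ is finite. Thus
  $\overline F$ is smooth, and Lemma~\ref{lift} gives a smooth
  $G$-invariant form of degree $d$ on $V$.
\end{proof}

\begin{corollary}\label{local}
  Under the hypotheses of Theorem~\ref{main}, the group $G$ fixes a
  smooth form of degree $d$ if and only if each of its elements does.
\end{corollary}
\begin{proof}
  Apply the ``only if'' part of the theorem to the cyclic subgroups of
  $G$, and then the ``if'' part to $G$.
\end{proof}

The condition $\gcd(|G|,d-1)=1$ cannot be dropped from
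Corollary~\ref{local}.

\begin{example}\label{a5}
  Let $d=3$, $G=A_5$ and $V=U\oplus U'\oplus\CC^2$, where $U,U'$ are
  the two irreducible representations of dimension $3$ and $G$ acts
  trivially on $\CC^2$. The character of $V$ is rational, so each
  element of order $3$ or $5$ fixes a smooth cubic by
  Theorem~\ref{main}. An involution has the eigenvalues $1$ and $-1$
  four times each, so it fixes the smooth cubic
  $\sum_{i=1}^4(x_i^2y_i+y_i^3)$ in suitable coordinates.

  However, $U$ and $U'$ have no cubic invariants, and the symmetric
  square of each is the sum of a trivial representation and an
  irreducible one of dimension $5$. Hence the invariants of
  $U\oplus U'$ of degrees $1$, $2$ and $3$ are spanned by two quadrics
  $Q,Q'$. Every invariant cubic on $V$ has the shape
  $l(z)Q+l'(z)Q'+c(z)$ with $z\in\CC^2$, and it is singular along
  $z=0$, $Q=Q'=0$.
\end{example}

\begin{remark}
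  For $G=\langle g\rangle$, condition \eqref{crit} says that the
  multiset of eigenvalues of $g$ is stable under
  $\lambda\mapsto\lambda^{1-d}$. If $r$ is a prime power prime to
  $d(d-1)$, we recover the criterion of \cite[Theorem~1.3]{GL}: $r$ is
  the order of an automorphism if and only if $(1-d)^i\equiv 1\bmod r$
  for some $1\leq i\leq n+2$. For other $r$ this congruence is
  sufficient but not necessary, since different primes can come from
  different orbits of eigenvalues. For example, the sum of the Klein
  cubic forms in $4$ and in $5$ variables has an automorphism of order
  $55$, while $-2$ has order $20$ modulo $55$. See \cite{GLM,Zheng}
  for general orders.
\end{remark}

\begin{remark}
  Lifting an action of order prime to $p$ by averaging, as in
  Lemma~\ref{lift}, is a standard device. In invariant theory, Thompson
  \cite{Tho} used a prime $p\nmid|G|$ to produce a semi-invariant of
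  degree at most $(p-1)N$. What makes the proof above work is the
  choice of $p$ among the divisors of $d-1$. It turns the necessary
  condition \eqref{crit} into a form whose smoothness is evident.
\end{remark}

\section{Hypersurfaces of degree $q+1$ and finite unitary groups}
\label{sec-unitary}

In this section $q$ is a power of a prime $p$. We translate
Theorem~\ref{main}, for $d=q+1$, into a statement about abstract
groups. Recall that the finite unitary group is
$$\GU_N(q)=\big\{B\in\GL_N(\kappa)\mid B^{\mathsf T}B^{[q]}=I\big\}
\subset\GL_N(\FF_{q^2})\,,$$
and that its order is
\begin{align}\label{order}
  |\GU_N(q)|=q^{N(N-1)/2}\,u_N(q)\,,\quad\mbox{where}\quad
  u_N(t)=\prod_{i=1}^N\big(t^i-(-1)^i\big)\,.
\end{align}
It fixes the smooth form $x_0^{q+1}+\ldots+x_{n+1}^{q+1}$ over
$\kappa$. Its scalar matrices form a cyclic group of order $q+1$, and
the quotient by them is $\PGU_N(q)$.

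\begin{lemma}\label{lang}
  Let $\rho:G\rightarrow\GL_N(\kappa)$ be a semisimple representation
  of a finite group, with Brauer character $\varphi$. Then $\rho(G)$ is
  conjugate to a subgroup of $\GU_N(q)$ if and only if
  $\varphi(g^{-q})=\varphi(g)$ for all $p$-regular $g\in G$.
\end{lemma}
\begin{proof}
  By (R2), the condition on $\varphi$ means that
  $g\mapsto\rho(g)^{[q]}$ is isomorphic to the dual of $\rho$, that is,
  $\rho(g)^{\mathsf T}A\rho(g)^{[q]}=A$ for some $A\in\GL_N(\kappa)$
  and all $g$. If $\rho(G)\subseteq\GU_N(q)$ we can take $A=I$.

  Conversely, let such an $A$ be given. The endomorphism
  $\sigma(B)=((B^{[q]})^{\mathsf T})^{-1}$ of the connected group
  $\GL_N(\kappa)$ is surjective and has finitely many fixed points. By
  the Lang--Steinberg theorem \cite[Theorem~10.1]{St}, the map
  $B\mapsto B^{-1}\sigma(B)$ is surjective. Write
  $A=B^{-1}\sigma(B)$ and $C=B^{\mathsf T}$. Then
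  $C^{\mathsf T}AC^{[q]}=I$, and so $C^{-1}\rho(G)C\subseteq\GU_N(q)$.
\end{proof}

\begin{theorem}\label{unitary}
  Let $n\geq 1$ and $d=q+1$.
  \begin{enumerate}[$(i)$]
  \item For every smooth complex hypersurface $X$ of dimension $n$ and
    degree $d$, there is a homomorphism
    $\lin(X)\rightarrow\PGU_{n+2}(q)$ whose kernel is a $p$-group.
  \item A finite group of order prime to $p$ is isomorphic to a
    subgroup of $\lin(X)$ for some such $X$ if and only if it is
    isomorphic to a subgroup of $\PGU_{n+2}(q)$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  A $p$-regular element is diagonalizable over $\CC$ and over $\kappa$,
  and reduction is injective on the roots of unity of order prime to
  $p$. So it acts trivially, or as a scalar, in a complex
  representation if and only if it does so in the semisimplified
  reduction. We use this in both parts.

  Let $F$ be the equation of $X$. Choose a lattice for the action of
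  $\Gamma_F$ on $V$, and let $\rho$ be the semisimplification of its
  reduction. If $g\in\Gamma_F$ is $p$-regular, the ``only if'' part of
  Theorem~\ref{main} applied to $\langle g\rangle$ gives
  $\chi(g^{-q})=\chi(g)$. By Lemma~\ref{lang} we may assume that
  $\rho(\Gamma_F)\subseteq\GU_N(q)$. Since $\rho(\mu_d)$ consists of
  scalars, \eqref{ext} yields a homomorphism
  $\lin(X)\rightarrow\PGU_N(q)$. A $p$-regular element of its kernel
  lifts to a $p$-regular $g\in\Gamma_F$, since $p\nmid d$. As $\rho(g)$
  is a scalar, so is $g$, and the element is trivial. This proves $(i)$
  and the ``only if'' part of $(ii)$.

  Let now $G\subseteq\PGU_N(q)$ have order prime to $p$. Its preimage
  $\widetilde G\subseteq\GU_N(q)$ has order $d\,|G|$, which is also
  prime to $p$. By (R3), the action on $\kappa^N$ lifts to a faithful
  complex representation $\widetilde G\subset\GL(V)$, whose image in
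  $\PGL(V)$ is isomorphic to $G$. Its character satisfies \eqref{crit}
  by Lemma~\ref{lang}. By Theorem~\ref{main}, $\widetilde G$ fixes a
  smooth form of degree $d$.
\end{proof}

For $q=2$ we obtain the following.

\begin{corollary}
  Let $n\geq 2$. A group of odd order acts faithfully on a smooth cubic
  hypersurface of dimension $n$ if and only if it embeds in
  $\PGU_{n+2}(2)$. Every non-abelian simple group acting faithfully on
  such a cubic embeds in $\PSU_{n+2}(2)$.
\end{corollary}

\begin{remark}
  It is classical that $\PGU_{n+2}(q)$ is the group of linear
  automorphisms of the Fermat hypersurface of degree $q+1$ in
  characteristic $p$; see \cite{Che} and the references there.
  Theorem~\ref{unitary} says that this one hypersurface carries all the
  groups of order prime to $p$ that occur over $\CC$. For cubic
  surfaces, the group actions in positive characteristic and their
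  liftings were classified by Dolgachev and Duncan \cite{DD}.

  The Klein hypersurface studied in \cite{GL} is an instance of this.
  Its equation $x_0^qx_1+x_1^qx_2+\ldots+x_{n+1}^qx_0$ reduces to
  $x^{\mathsf T}Ax^{[q]}$ with $A$ a permutation matrix, and its
  diagonal symmetries reduce to a cyclic subgroup of $\GU_N(q)$ of
  order $q^N-(-1)^N$.
\end{remark}

\section{Groups of prime power order acting on smooth hypersurfaces}
\label{sec-sylow}

We return to an arbitrary degree $d\geq 3$, and we write $k=d-1$. In
this section we show that the least common multiple of the orders of
the groups $\lin(X)$ is
$$M(n,d)=(d-1)^{n+1}\prod_{i=2}^{n+2}\big((d-1)^i-(-1)^i\big)
=\frac{k^{N-1}\,u_N(k)}{d}\,.$$
The primes that divide $k$ and those that do not require different
arguments. For the latter we replace $k$ by a congruent prime, in the
manner of Minkowski's proof of his bound; see \cite[\S 1]{Se2}.

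\begin{theorem}\label{sylow}
  Let $n\geq 1$ and $d\geq 3$, and let $\ell$ be a prime not dividing
  $d-1$. There are a smooth hypersurface $X_\ell$ of dimension $n$ and
  degree $d$ and a subgroup $S_\ell\subseteq\lin(X_\ell)$ such that:
  \begin{enumerate}[$(i)$]
  \item the order of $S_\ell$ is the largest power of $\ell$ dividing
    $M(n,d)$;
  \item for every smooth hypersurface $X$ of dimension $n$ and degree
    $d$, every $\ell$-subgroup of $\lin(X)$ is conjugate in $\PGL(V)$
    to a subgroup of $S_\ell$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Let $\ell^a$ be the largest power of $\ell$ dividing $u_N(k)$, which
  is non-zero since $k\geq 2$. By Dirichlet's theorem there is a prime
  $p\equiv k\bmod\ell^{a+1}$. Then $p\neq\ell$ and
  $u_N(p)\equiv u_N(k)\bmod\ell^{a+1}$. By \eqref{order}, a Sylow
  $\ell$-subgroup $S$ of $\GU_N(p)$ has order $\ell^a$.

  Using (R3), we lift the action of $S$ on $\kappa^N$ to an embedding
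  $S\subset\GL(V)$. Its character satisfies $\chi(g^{-p})=\chi(g)$ by
  Lemma~\ref{lang}, and $g^{-p}=g^{1-d}$ for all $g\in S$. Since $S$ is
  monomial, it fixes a smooth form of degree $d$ by
  Theorem~\ref{main}~$(ii)$. Let $X_\ell$ be the corresponding
  hypersurface and let $S_\ell$ be the image of $S$ in $\PGL(V)$.

  We claim that every finite $\ell$-group $H\subset\GL(V)$ fixing a
  smooth form of degree $d$ is conjugate to a subgroup of $S$. Let
  $g\in H$ have order $\ell^c$. It has an eigenvalue $\lambda$ of order
  $\ell^c$. By Lemma~\ref{base}, raising to the power $-k$ permutes the
  eigenvalues of $g$, so $\lambda^{(-k)^i}=\lambda$ for some
  $1\leq i\leq N$. Hence $\ell^c$ divides $k^i-(-1)^i$, so that
  $c\leq a$ and $g^{-p}=g^{1-d}$. By Theorem~\ref{main}, the character
  $\psi$ of $H$ therefore satisfies $\psi(g^{-p})=\psi(g)$. By
  Lemma~\ref{lang} and Sylow's theorem, the reduction of $H$ modulo $p$
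  is conjugate to a homomorphism $H\rightarrow S\subset\GU_N(p)$. The
  composition $H\rightarrow S\subset\GL(V)$ has character $\psi$, so it
  is conjugate to the inclusion of $H$. This proves the claim.

  By \eqref{ext}, every $\ell$-subgroup of $\lin(X)$ is the image of
  such an $H$, and $(ii)$ follows. The claim also shows that $S$
  contains the Sylow $\ell$-subgroup of $\mu_d$. It contains no other
  scalars, since it fixes a non-zero form of degree $d$. Hence
  $|S_\ell|$ is the largest power of $\ell$ dividing $u_N(k)/d$, which
  gives $(i)$.
\end{proof}

For the primes dividing $k$, the unitary group does not predict the
right answer: the exponent $N(N-1)/2$ in \eqref{order} has to be
replaced by $N-1$.

\begin{proposition}\label{wild}
  Let $F$ be a smooth form of degree $d$ on a complex vector space
  $V\neq 0$ of any finite dimension. Let $p$ be a prime dividing
  $k=d-1$, and let $P\subset\GL(V)$ be a finite $p$-group fixing
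  $F$. Then $V^P\neq 0$, and $|P|$ divides $k^{\dim V-\dim V^P}$.
\end{proposition}
\begin{proof}
  We use induction on $|P|$, the case $P=1$ being clear. Let $z\in P$
  be a central element of order $p$. Every eigenvalue $\lambda$ of $z$
  satisfies $\lambda^{1-d}=1$, so $V^z\neq 0$ by
  Lemma~\ref{base}~$(i)$. Let $K$ be the kernel of the action of $P$ on
  $V^z$. Then $z\in K$ and $V^K=V^z$.

  Suppose that $K\neq P$ for some choice of $z$. The induction
  hypothesis applies to $K$ acting on $V$ and, by
  Lemma~\ref{base}~$(ii)$, to $P/K$ acting on $V^z$. It shows that
  $V^P\neq 0$, that $|K|$ divides $k^{\dim V-\dim V^z}$, and that
  $|P/K|$ divides $k^{\dim V^z-\dim V^P}$. The statement follows.

  We may now assume that $V^z=V^P$ for every central element $z$ of
  order $p$. In particular $V^P\neq 0$. Fix one such $z$, and let
  $U\neq 0$ be an eigenspace of $z$ for an eigenvalue different from
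  $1$. It is $P$-stable, and $r=\dim U\leq\dim V-\dim V^P$. The action
  of $P$ on $U$ is faithful. Otherwise its kernel, being a non-trivial
  normal subgroup of a $p$-group, would contain a central element $z'$
  of order $p$, and we would have $U\subseteq V^{z'}=V^z$.

  For $w\in V^P$, the form $u\mapsto dF_u(w)$ on $U$ has degree $k$ and
  is $P$-invariant. By Lemma~\ref{base}~$(i)$ applied to $z$, these
  forms have no common zero in $U\setminus\{0\}$. So $r$ general ones
  $f_1,\ldots,f_r$ define a finite map $U\rightarrow\CC^r$. By
  B\'ezout's theorem, $\CC(U)$ has degree $k^r$ over
  $\CC(f_1,\ldots,f_r)$. The latter field is contained in $\CC(U)^P$,
  and so $|P|=[\CC(U):\CC(U)^P]$ divides $k^r$.
\end{proof}

The bound is attained by a well known form, see for instance
\cite{Zheng}.

\begin{example}\label{chain}
  Let $F=x_0^kx_1+x_1^kx_2+\ldots+x_n^kx_{n+1}+x_{n+1}^d$, and let
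  $\xi$ be a primitive root of unity of order $k^{n+1}$. Then $F$ is
  fixed by
  $$\diag\big(\xi,\xi^{-k},\xi^{(-k)^2},\ldots,\xi^{(-k)^n},1\big)\,,$$
  which has order $k^{n+1}$ in $\PGL(V)$. To see that $F$ is smooth,
  call its monomials $m_0,\ldots,m_{n+1}$. At a zero of $dF$, the
  equations $x_i\,\partial F/\partial x_i=0$ read $km_0=0$,
  $m_{i-1}+km_i=0$ for $1\leq i\leq n$, and $m_n+dm_{n+1}=0$. Hence
  $x_{n+1}=0$. The equations $\partial F/\partial x_i=0$ for
  $i=n+1,n,\ldots,1$ then give $x_n=\ldots=x_0=0$ in turn.
\end{example}

\begin{theorem}\label{lcm}
  Let $n\geq 1$ and $d\geq 3$. The least common multiple of the orders
  of the groups $\lin(X)$, where $X$ runs over the smooth hypersurfaces
  of dimension $n$ and degree $d$, is
  $$M(n,d)=(d-1)^{n+1}\prod_{i=2}^{n+2}\big((d-1)^i-(-1)^i\big)\,.$$
\end{theorem}
\begin{proof}
  We compare the two numbers one prime at a time. For a prime not
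  dividing $k$ we apply Theorem~\ref{sylow}. Let $p$ divide $k$. The
  factors $k^i-(-1)^i$ are prime to $p$, so $M(n,d)$ and $k^{n+1}$ are
  divisible by the same powers of $p$. Since $p\nmid d$, a Sylow
  $p$-subgroup of $\lin(X)$ is isomorphic to one of $\Gamma_F$, and its
  order divides $k^{n+1}$ by Proposition~\ref{wild}. On the other hand,
  $k^{n+1}$ divides $|\lin(X)|$ for the hypersurface in
  Example~\ref{chain}.
\end{proof}

\begin{remark}
  By a topological method, Gorinov \cite[Theorem~2]{Gor} proved that
  $|\Gamma_F|$ divides $k^{N(N-1)/2}u_N(k)$; see also
  \cite{GK}. Equivalently, $|\lin(X)|$ divides
  $(d-1)^{n(n+1)/2}M(n,d)$. Thus the upper bound at the primes not
  dividing $d-1$ is due to him. He conjectured that every prime factor
  of his bound is the order of an automorphism, and this was proved in
  \cite{GL}. Theorem~\ref{lcm} shows that the superfluous factor is
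  exactly $(d-1)^{n(n+1)/2}$.
\end{remark}

Table~\ref{table1} lists some values of $M(n,d)$. The entries for
threefolds can be checked against the classifications in
\cite{WY,Zhu,OY}.

\begin{table}[!ht]
  \begin{tabular}{|c||c|c|c|}
    \hline
    $n\backslash d$ & 3 & 4 & 5\\
    \hline\hline
    2 & $2^3\cdot3^4\cdot5$ & $2^9\cdot3^3\cdot5\cdot7$ &
    $2^6\cdot3^2\cdot5^3\cdot13\cdot17$\\
    \hline
    3 & $2^4\cdot3^5\cdot5\cdot11$ & $2^{11}\cdot3^4\cdot5\cdot7\cdot61$ &
    $2^8\cdot3^2\cdot5^5\cdot13\cdot17\cdot41$\\
    \hline
    4 & $2^5\cdot3^7\cdot5\cdot7\cdot11$ &
    $2^{14}\cdot3^5\cdot5\cdot7^2\cdot13\cdot61$ &
    $2^{10}\cdot3^4\cdot5^6\cdot7\cdot13^2\cdot17\cdot41$\\
    \hline
  \end{tabular}\vspace{1ex}
  \caption{The number $M(n,d)$ for $2\leq n\leq 4$ and $3\leq d\leq 5$.}
  \label{table1}
\end{table}

\section{Applications to simple groups and to equivariant maps}
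\label{sec-app}

\subsection{Simple groups acting on hypersurfaces of small degree}
Condition \eqref{crit} can be read from a character table, so
Theorem~\ref{main} produces smooth hypersurfaces without any
computation of invariants. In particular, if $G\subset\GL(V)$ has a
rational character and $q$ is a prime power prime to $|G|$, then $G$
fixes a smooth form of degree $q+1$. The character data in the
following examples are taken from \cite{Atlas,Suz}.

\begin{example}
  \begin{enumerate}[$(i)$]
  \item The automorphism group $2.\mathrm{Co}_1$ of the Leech lattice
    has order prime to $17$. Hence the Conway group $\mathrm{Co}_1$
    acts faithfully on a smooth hypersurface of degree $18$ in
    $\PP^{23}$.
  \item The Monster has order prime to $37$, and its character of
    degree $196883$ is rational. Hence it acts faithfully on a smooth
    hypersurface of degree $38$ in $\PP^{196882}$.
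  \item Let $r=2^{2s+1}$ with $s\geq 1$. The Suzuki group
    $\mathrm{Sz}(r)$ has order prime to $3$, and it has an irreducible
    character of degree $2^s(r-1)$ with values in $\ZZ[\sqrt{-1}]$.
    Since $-3\equiv 1\bmod 4$, this character satisfies \eqref{crit}
    for $d=4$. Hence $\mathrm{Sz}(r)$ acts faithfully on a smooth
    quartic of dimension $2^s(r-1)-2$.
  \end{enumerate}
\end{example}

\subsection{Representations of defect zero}
Despite Example~\ref{a5}, the criterion extends to some groups whose
order is not prime to $d-1$.

\begin{proposition}\label{defect}
  Let $q$ be a power of a prime $p$, and let $G\subset\GL(V)$ be a
  finite group with character $\chi$ and Sylow $p$-subgroup $P$. Assume
  that $|P|$ divides the dimension of every irreducible constituent of
  $V$. Then $G$ fixes a smooth form of degree $q+1$ if and only if
  $\chi(g^{-q})=\chi(g)$ for all $p$-regular $g\in G$.
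\end{proposition}
\begin{proof}
  The ``only if'' part follows from Theorem~\ref{main} applied to
  $\langle g\rangle$. For the converse, choose a lattice in each
  summand of a decomposition of $V$ into irreducible representations,
  and let $L$ be their direct sum. A lattice in an irreducible
  representation of dimension divisible by $|P|$ is a projective
  $\OO G$-module with simple reduction \cite[\S 16.4]{Se1}. So
  $\overline L$ is semisimple, and by Lemma~\ref{lang} the group $G$
  fixes the form $\sum x_i^{q+1}$ in suitable coordinates on
  $\overline L$. Moreover, $L$ is projective over the local ring
  $\OO P$, hence free. Thus it has a basis permuted by $P$, and
  Lemma~\ref{lift} applies.
\end{proof}

For $q=3$ and a representation of $\PSL_2(7)$ of dimension $3$, this
gives the Klein quartic curve. The proposition also applies to the
Steinberg representation of any finite group of Lie type in
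characteristic $p$, which has dimension $|P|$ and a rational
character. For $q=2$ and $\PSL_2(4)\simeq A_5$ we obtain the Clebsch
cubic surface.

\subsection{Equivariant maps between projective spaces}
The gradient of a smooth invariant form is an equivariant finite map
$V\rightarrow V^*$ of degree $d-1$. For finite maps, the criterion
holds without the assumptions $(i)$--$(iii)$ of Theorem~\ref{main}.

\begin{proposition}\label{endo}
  Let $V$ and $W$ be complex representations of the same dimension of a
  finite group $G$, and let $k\geq 1$ be prime to $|G|$. There is a
  $G$-equivariant finite map $V\rightarrow W$ of degree $k$ if and only
  if $W\simeq V^{(k)}$.
\end{proposition}
\begin{proof}
  For $g\in G$, such a map sends the eigenspace $V_\lambda$ to
  $W_{\lambda^k}$, and so $\dim V_\lambda\leq\dim W_{\lambda^k}$.
  Summing over the $|G|$-th roots of unity, we see that these are
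  equalities. Hence $W$ and $V^{(k)}$ have the same character.

  For the converse, since finite maps can be composed, we may assume
  that $k=p$ is prime. Choose lattices in $V$ and in $V^{(p)}$. By
  (R2), the map $x\mapsto x^{[p]}$ followed by a linear isomorphism is
  an equivariant finite map $\overline V\rightarrow\overline{V^{(p)}}$
  of degree $p$. Lift its coefficients to $\OO$ and average over
  $G$. The resulting map is equivariant, and its resultant is non-zero
  because it is non-zero in $\kappa$.
\end{proof}

\begin{remark}
  For reflection groups, such maps were constructed by Haiman
  \cite{Hai} and by Gordon and Griffeth \cite{GG}, and their degrees,
  including those not prime to $|G|$, were classified by Stack and
  Williams \cite{SW}. The reduction to prime degree by composition is
  already in \cite{Hai}.

  By Proposition~\ref{endo}, a group of order prime to $d-1$ that
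  satisfies \eqref{crit} always admits an equivariant finite map
  $V\rightarrow V^*$ of degree $d-1$. We expect that one of these maps
  is a gradient, so that Theorem~\ref{main} holds without
  $(i)$--$(iii)$, but we have not proved this. The first degree in
  question is $d=7$.
\end{remark}

\end{document}
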